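\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{subsection}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\Er}{E^n_{\mathrm{reg}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rdet}{rdet}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Calogero--Moser systems and flag varieties]{Elliptic Calogero--Moser systems for wreath products and differential operators on flag varieties}
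\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quantum elliptic Calogero--Moser system attached by Etingof, Felder, Ma and Veselov to $S_n\wr C_m$, for $m=2,3,4,6$, is the radial part of a Gaudin model for $\mathfrak{gl}_{mn}$, that is, of a quantum Hitchin system on a punctured sphere. This holds in every rank and for all couplings, and it identifies the spectrum of the algebra of Hamiltonians with an explicit space of Fuchsian operators. The classical limit establishes, in terms of Hitchin systems, the proposal of Argyres, Chalykh and L\"u relating these systems to Minahan--Nemeschansky theories, which was verified in rank one in \cite{ACL2}. The proof combines the Fourier--Mukai transform with a rigidity property of the lowest Hamiltonian, and uses results of Talalaev, \cite{T}, and of Mukhin, Tarasov and Varchenko, \cite{MTV1}.
\end{abstract}

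\maketitle

\section{Introduction}

\subsection{}
Let $m\in\{2,3,4,6\}$, and let $E$ be a complex elliptic curve on which the group $\Gamma$ of $m$--th roots of unity acts by multiplication. These data give two families of integrable systems with $n$ degrees of freedom and Hamiltonians of degrees $m,2m,\ldots,nm$:
\begin{enumerate}
\item the Calogero--Moser systems of the reflection group $W=S_n\wr\Gamma$ acting on $E^n$;
\item certain parabolic Hitchin systems of rank $mn$ on $E/\Gamma=\PP^1$, which are quantised by Gaudin models, \cite{F}.
\end{enumerate}
For $m=2$ the first is the Inozemtsev system. For $m>2$ it was constructed by Etingof, Felder, Ma and Veselov, \cite{EFMV}, who noted that one of their constructions resembles that of the quantum Hitchin system. For $m=3,4,6$ the second is the Seiberg--Witten system of the rank $n$ Minahan--Nemeschansky theory of type $E_6,E_7,E_8$, see \cite{BBT} and \cite{GR}.

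Argyres, Chalykh and L\"u have proposed that the systems of \cite{EFMV} are Seiberg--Witten systems, \cite{ACL1} and \cite{ACL2}. For our groups this raises the problem of identifying (1) with (2). They treated the classical systems with $m=2$ in \cite{ACL1} (see \cite{S} for a spin version), and the case $n=1$, together with its quantum curves, in \cite{ACL2}. The classical case with zero couplings goes back to work of Gorsky, Nekrasov and Rubtsov, \cite{GNR}, and of Groechenig, \cite{Gr}. Here we identify the two families, quantum as well as classical, in higher rank and for all couplings.

\subsection{}\label{flags}
We first describe the Hitchin side. Let $n\geq 2$, $N=mn$, $G=GL_N(\C)$ and $\g=\Lie(G)$. The quotient map $\pi:E\to\PP^1$ has branch points $z_0=\pi(0),z_1,\ldots,z_r$, with ramification indices
$$(m_0,\ldots,m_r)=(2,2,2,2),\quad(3,3,3),\quad(4,4,2)\quad\text{or}\quad(6,3,2).$$
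Choose a coordinate $z$ on $\PP^1$ in which all $z_a$ are finite. Let $\F'$ be the variety of tuples of flags
$$\C^N=V_a^0\supset V_a^1\supset\cdots\supset V_a^{m_a}=0\qquad(0\leq a\leq r)$$
whose quotients $\gr_{a,i}=V_a^i/V_a^{i+1}$ have dimension $N/m_a$. Put $Q=V_0^{m-1}$. Let $\F$ be the $\PP^{n-1}$--bundle over $\F'$ obtained by adding a line $\ell\subset Q$ to the flag at $z_0$.

A \emph{weight} is a tuple of complex numbers $\mu=(k,\lambda_{a,i})$, where $0\leq i<m_a$, such that $\sum_i\lambda_{a,i}=0$ for each $a$. If its entries are integers it defines a line bundle
$$\LL_\mu=(\ell^{-n}\otimes\det Q)^{k}\otimes\bigotimes_{a,i}(\det\gr_{a,i})^{\lambda_{a,i}}$$
on $\F$, equivariant for $PG=G/\C^*$. Let $\Lambda^{(a)}\in\C^N$ list $\lambda_{a,0},\lambda_{a,1},\ldots$, each $N/m_a$ times, except that for $a=0$ we add $k(1,\ldots,1,1-n)$ to the last $n$ entries. The entries of $\Lambda^{(a)}$ are the exponents with which the successive quotients of the $a$--th flag occur in $\LL_\mu$.

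\subsection{}
The Gaudin algebra $\mathcal G$ is a commutative subalgebra of $\U^G$, where $\U=U(\g)^{\otimes(r+1)}$. It is generated by the coefficients of an ordinary differential operator $\D$ of order $N$ in $z$, recalled in \ref{gaudin}. Let $\Er$ be the locus on which $W$ acts freely, and put $B=\Er/W$. We will find an open subset $\F^\circ\subset\F$ which is a principal $PG$--bundle over $B$. For each weight $\mu$, taking radial parts then gives a homomorphism $\RR_\mu$ from $\U^G$ to the $W$--invariant differential operators on $\Er$.

\subsection{}\label{main}
Write $L_1^c,\ldots,L_n^c$ for the quantum Calogero--Moser Hamiltonians with couplings $c$, and $H_1^c,\ldots,H_n^c$ for the classical ones.

\begin{thm}
There is an affine bijection $\mu\mapsto c(\mu)$ from weights to couplings, given by \eqref{couplings}, with the following properties. Let $\mu$ be any weight, let $c=c(\mu)$, and let $c^0$ be the image of $\mu$ under the linear part of the bijection.
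\begin{enumerate}
\item $\RR_\mu(\mathcal G)=\C[L_1^c,\ldots,L_n^c]$.
\item $T^*B$ is symplectically isomorphic to an open subset of the moduli space of parabolic Higgs bundles on $\PP^1$ with residue eigenvalues $\Lambda^{(a)}$ at $z_a$. On this subset the Hitchin Hamiltonians generate $\C[H_1^{c^0},\ldots,H_n^{c^0}]$.
\item The operator $\RR_\mu(\D)$ identifies $\Spec\C[L_1^c,\ldots,L_n^c]$ with the space $\Op_\mu$ of Fuchsian operators defined in \ref{opers}.
\end{enumerate}
\end{thm}

The higher Hamiltonians have no usable closed form, so we do not compare formulas. In Section 2 we construct charts on $\F$ which determine the local exponents of every radial part. In Section 3 we show that these exponents, together with the symbol, determine an operator of order $m$ up to a constant. This matches the lowest Hamiltonians, and the others are recovered as a centraliser.

The use of the equivariant Fourier--Mukai transform for these moduli spaces is due to \cite{GNR} and \cite{Gr}. Producing the coupling $k$ from a twist on $\PP^{n-1}$, and taking radial parts on an open set with free action, are techniques from the theory of deformed Harish--Chandra homomorphisms, \cite{EG}, \cite{GG}, \cite{Go} and \cite{EGGO}.

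\subsection{}
Part (3), which gives the quantum curves of these systems, is proved in Section 4. There we also find finite dimensional spaces of eigenfunctions, counted by Littlewood--Richardson coefficients.

\subsection{}
A sequel on Seiberg--Witten curves of higher rank is announced in \cite{ACL2}; we have not seen it. The description of the field theories by Hitchin systems is a statement of physics, and serves here only as motivation.

\section{Flags}

\subsection{}
Let $O_a\subset E$ be the $\Gamma$--orbit over $z_a$, regarded as a reduced divisor. Fix $\xi_a\in O_a$, with stabiliser $\Gamma_a$ of order $m_a$. We have
\begin{equation}\label{two}
\sum_a(1-1/m_a)=2.
\end{equation}
It follows that $\dim\F'=N^2$ and $\dim\F=N^2+n-1$.

\subsection{}\label{FM}
On $E\times E$, with coordinates $(x,u)$ and diagonal $\Delta$, take the Poincar\'e bundle $\Po=\OO(\Delta-0\times E-E\times0)$. As a sheaf of rational functions it is equivariant for the diagonal action of $\Gamma$. If $T$ is a $\Gamma$--equivariant sheaf of finite length on $E$, then
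$$\Phi(T)=\mathrm{pr}_{2*}(\Po\otimes\mathrm{pr}_1^*T)$$
is an equivariant vector bundle whose rank is the length of $T$. The functor $\Phi$ is fully faithful, and $R^1\mathrm{pr}_{1*}\Po$ is a skyscraper sheaf of length one at $0$, \cite{M}.

Call $T$ \emph{admissible} if $H^*(E,\Phi(T))^\Gamma=0$. In that case
$$(\pi_*\Phi(T))^\Gamma=V(T)\otimes\OO(-1)$$
for a vector space $V(T)$. Trivialise $\OO(-1)$ over the affine line. Filtering invariant sections by their order of vanishing on $O_a$ gives a flag $V_a^\bullet$ in the fibre $V(T)$ at $z_a$. By the projection formula,
\begin{equation}\label{graded}
V(T)=H^0(T\otimes\mathcal U)^\Gamma,\qquad\gr_{a,i}(T)=H^0(T\otimes\Po_{a,i})^{\Gamma_a}.
\end{equation}
Here $\mathcal U=\mathrm{pr}_{1*}(\Po\otimes\mathrm{pr}_2^*\pi^*\OO(1))$ is a vector bundle of rank $m$, and $\Po_{a,i}=\Po|_{E\times\xi_a}\otimes(T^*_{\xi_a}E)^{\otimes i}$ is a $\Gamma_a$--equivariant line bundle of degree zero.

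\begin{lem}
\begin{enumerate}
\item If $T$ and $T'$ are admissible, every isomorphism $V(T)\to V(T')$ respecting the flags comes from an equivariant isomorphism $T\to T'$.
\item Sheaves supported away from $0$ are admissible. So is $\OO(-sO_0)/\OO(-(s+m)O_0)$ for $0<s<m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Away from the $O_a$, the bundle $\Phi(T)$ is the pullback of $V(T)\otimes\OO(-1)$. Near $\xi_a$ it is a direct sum of equivariant line bundles $(u-\xi_a)^{-i}\OO$ with $0\leq i<m_a$, and the invariant section $1$ of such a summand vanishes to order $i$. So near $\xi_a$
\begin{equation}\label{lattice}
\Phi(T)=\sum_i(u-\xi_a)^{-i}\,V_a^i\otimes\OO.
\end{equation}
The given isomorphism therefore induces an equivariant isomorphism $\Phi(T)\to\Phi(T')$, and $\Phi$ is fully faithful.

(2) The first claim holds because a non--trivial line bundle of degree zero has no cohomology. For the second, we have $H^1(\Phi(T))=H^1(\Phi(T/\mathfrak m_0T))$. The line bundle $\Phi(T/\mathfrak m_0T)$ is trivial, generated by $x^{s+1}$, while $H^1(\OO)$ is dual to $\C\,du$. Hence $\Gamma$ acts on $H^1(\Phi(T))$ as it does on $x^s$, and there are no invariants. Finally $T$ is a flat limit of structure sheaves of free orbits, so the invariant Euler characteristic of $\Phi(T)$ is zero. Thus $H^0(\Phi(T))^\Gamma=0$ too.
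\end{proof}

\subsection{}\label{charts}
The complement of $\Er$ is a union of divisors, which we call \emph{mirrors}. Each is $W$--conjugate to $x_1=x_2$ or to some $x_1=\xi_b$. A point of a mirror is \emph{general} if it lies on no other mirror. We use three kinds of families $(T_y)_{y\in Y}$ of admissible sheaves. Each is equivariant for a group $H\subset GL_n(\C)$ with $\dim H=\dim Y$.
\begin{enumerate}
\item[(i)] $Y$ is a small polydisc in $\Er$ and $T_x=\bigoplus_j\OO_{\Gamma x_j}$. The group $H=(\C^*)^n$ scales the summands and acts trivially on $Y$.
\item[(ii)] Fix a general point of the mirror $x_1=\xi_b$, and $0\leq s<m_b$ with $(b,s)\neq(0,0)$. Put $t=x_1-\xi_b$ and $w=t^{m_b}$, a local coordinate on $\PP^1$. Then $Y$ is a small polydisc with coordinates $w,x_2,\ldots,x_n$, the group $H$ is as in (i), and
$$T_y=\OO(-sO_b)|_{\pi^{-1}(w)}\oplus\bigoplus_{j\geq2}\OO_{\Gamma x_j},$$
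the fibre being scheme--theoretic.
\item[(iii)] Fix a general point of the mirror $x_1=x_2$. Choose small discs about $x_2,\ldots,x_n$ and lift them to $\C$. Let $H=GL_2(\C)\times(\C^*)^{n-2}$, and let $Y\subset\Lie(H)$ consist of the matrices $X$ whose blocks have eigenvalues in the respective discs. Letting $x$ act by $X$ makes $\C^n$ a sheaf on $E$, and $T_X$ is the direct sum of its $\Gamma$--translates.
\end{enumerate}
In each case we can identify $V(T_y)$ with $\C^n\otimes\C^m$, and $Q$ with $\C^n$, holomorphically and $H$--equivariantly. In (i) and (ii) one trivialises summand by summand, and in (iii) one trivialises the bundles of \eqref{graded} on the discs. By \eqref{graded} the flags have the dimensions prescribed in \ref{flags}.

\begin{lem}
In each case the resulting map $G\times_H(Y\times\PP^{n-1})\to\F$ is an open embedding of complex manifolds.
\end{lem}

\begin{proof}
The discs are small, so any equivariant isomorphism $T_y\to T_{y'}$ is given by an element $h\in H$ with $hy=y'$. By Lemma \ref{FM}(1) the map is therefore injective. Both sides have dimension $N^2+n-1$, and an injective holomorphic map between manifolds of equal dimension is an open embedding.
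\end{proof}

\subsection{}\label{frames}
In a chart of type (i), $Q$ is a sum of lines $Q_1\oplus\cdots\oplus Q_n$. Let $\F^\circ$ be the union, over these charts, of the loci where $\ell$ projects isomorphically to every $Q_j$. By Lemma \ref{charts}, taking the support of $T$ makes $\F^\circ$ a holomorphic principal $PG$--bundle over $B$.

The projections $\ell\to Q_j$ trivialise $\ell^{-n}\otimes\det Q$. Each $\Po_{a,i}$ has a unique $\Gamma_a$--invariant holomorphic connection, since its connections form an affine space over $\C\,dx$. By \eqref{graded} this gives a flat connection on $\gr_{a,i}(T_x)$. Taking determinants of horizontal frames, we obtain for integral $\mu$ a local frame $\sigma^\mu$ of $\LL_\mu$. It is fixed by $H$ because $\sum_i\lambda_{a,i}=0$, so it extends to a $G$--invariant frame over a small open set of $B$. Up to constant factors, $\sigma^\mu$ is independent of all choices and is multiplicative in $\mu$. We call it the \emph{flat frame}.

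\subsection{}\label{numbers}
We next determine how the flat frame degenerates in a chart of type (ii). Put $\eta(x,u)=\delta_{x,0}+\delta_{u,0}-\delta_{x,u}$. Let $M_{a,i}^{b,h}$ be the number of $\Gamma$--orbits of pairs $(x,u)\in O_b\times O_a$ for which $\gcd(m_a,m_b)$ divides $h+i+\eta(x,u)$. Define
\begin{equation}\label{qdef}
\nu_{b,h}=\sum_{a,i}M_{a,i}^{b,h}\lambda_{a,i},\qquad q_{b,s}=\sum_{h=0}^{m_b-1}h\,\nu_{b,s+h}.
\end{equation}
Both are periodic in the second index, with period $m_b$.

\begin{lem}
\begin{enumerate}
\item The map $\lambda\mapsto q$ is a linear bijection onto the space of tuples with $\sum_{s=0}^{m_b-1}q_{b,s}=0$ for all $b$.
\item Let $\mu$ be integral. In the chart of type (ii) indexed by $(b,s)$, the section $t^{q_{b,s}}\sigma^\mu$ extends to an invariant frame of $\LL_\mu$ on the locus where all coordinates of $\ell$ are non--zero.
\end{enumerate}
\end{lem}

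\begin{proof}
(1) For $\gamma\in\Gamma_a$ and $u\in O_a$ put $\hat\lambda(\gamma,u)=\sum_i\lambda_{a,i}\gamma^i$. This vanishes for $\gamma=1$. Orthogonality of characters gives
$$\nu_{b,h}=\frac1{m_b}\sum_{1\neq\gamma\in\Gamma_b}\gamma^h\sum_{u\in E^\gamma}\gamma^{\eta(x,u)}\hat\lambda(\gamma,u)\qquad\text{for any }x\in O_b.$$
Hence $\nu_{b,h}$ and $q_{b,s}$ have sum zero over a period, and $q_{b,s+1}-q_{b,s}=m_b\nu_{b,s}$.

Suppose that $q=0$. Then $\nu=0$, so for each $\gamma\neq1$ the matrix $(\gamma^{\eta(x,u)})_{x,u\in E^\gamma}$ kills $\hat\lambda(\gamma,\cdot)$. After rescaling one row and one column, this matrix has $\gamma^{-1}$ on the diagonal and $1$ elsewhere. Its only possible eigenvalues are then $\gamma^{-1}-1$ and $\gamma^{-1}-1+|E^\gamma|$. These are not real unless $\gamma=-1$, when they are $-2$ and $2$. So $\hat\lambda=0$ and $\lambda=0$. The two spaces have the same dimension.

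(2) Only the first summand of $T_y$ matters. Its $\gr_{a,i}$ is the bundle $(\pi_*(\Po_{a,i}(-sO_b)))^{\Gamma_a}$ on the $w$--disc. Before taking invariants there is a frame consisting of the sections $(x-\xi)^h\times(\text{horizontal section})$ near $\xi$, where $\xi\in O_b$ and $s\leq h<s+m_b$. For fixed $h$ these span a representation of $\Gamma_a$. Its invariants have dimension $M_{a,i}^{b,h}$, because $\Po$ has a local generator at $(\xi,\xi_a)$ which is homogeneous of degree $\eta(\xi,\xi_a)$. Taking determinants, a holomorphic frame of $\LL_\mu$ is $\sigma^\mu$ times the power of $t$ with exponent
$$\sum_{h=s}^{s+m_b-1}h\,\nu_{b,h}=q_{b,s}.\qedhere$$
\end{proof}

\subsection{}\label{higgs}
A cotangent vector to $\F$ is a tuple of matrices $(A_a)$, where $A_a$ maps each member of the $a$--th flag into the next. It is orthogonal to the $G$--orbit when $\sum A_a=0$. Put $A(z)=\sum_aA_a/(z-z_a)$.

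\begin{prop}
There is a non--zero multiple $\phi(z)$ of $\prod_a(z-z_a)^{m/m_a-m}$ such that, for the pullback to $\F^\circ$ of any covector $\sum p_j\,dx_j$ on $B$,
$$\det(y-A(z))=\prod_{j=1}^n\big(y^m-\phi(z)p_j^m\big).$$
\end{prop}

\begin{proof}
The support of $T$ does not depend on $\ell$, so the covector is pulled back from $\F'$. Let $\mathcal V=\Phi(T_x)$, and let $\mathfrak p_a\subset\g$ be the stabiliser of the $a$--th flag in $\F'$. By \eqref{lattice}, $A(z)dz$ pulls back to an invariant holomorphic section of $\mathcal{E}nd(\mathcal V)\otimes\Omega_E$, and there is an exact sequence
$$0\longrightarrow(\pi_*\mathcal{E}nd(\mathcal V))^\Gamma\longrightarrow\g\otimes\OO_{\PP^1}\longrightarrow\bigoplus_a\g/\mathfrak p_a\longrightarrow0.$$
Its connecting homomorphism is the Kodaira--Spencer map. So, by the residue description of Serre duality, the value of our covector on a tangent vector is a fixed non--zero multiple of the Serre pairing of $\pi^*(A(z)dz)$ with the Kodaira--Spencer class.

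Now $\mathcal V$ is the sum of the pairwise non--isomorphic degree zero line bundles $\Po|_{\gamma x_j\times E}$. Hence $\pi^*(A(z)dz)$ is diagonal, and by invariance its entries are $\gamma^{-1}p_j'\,du$ for some scalars $p_j'$. The Kodaira--Spencer class of the family $\Po|_{x\times E}$ is a non--zero element of $H^1(\OO)$ independent of $x$. Pairing with $\partial/\partial x_j$ therefore gives $p_j'=\kappa p_j$ for a constant $\kappa\neq0$. The formula follows, with $\phi=(\kappa\,du/dz)^m$.
\end{proof}

\section{Differential operators}

\subsection{Calogero--Moser Hamiltonians}\label{CM}
Near a general point of a mirror, the stabiliser in $W$ is cyclic, say of order $d$. Choose affine coordinates $(t,x')$ such that it scales $t$ and fixes $x'$, and put $w=t^d$ and $\theta=t\partial_t$. Let $D$ be a $W$--invariant holomorphic differential operator on $\Er$. We say that $D$ \emph{has exponent} $e$ along the mirror if, near all such points, $t^{-e}Dt^e$ has holomorphic coefficients in the coordinates $(w,x')$. Equivalently, $D$ preserves the functions $t^eg(w,x')$ with $g$ holomorphic. By Hartogs' theorem, an operator with an exponent along every mirror has meromorphic coefficients on $E^n$.

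The Cherednik algebra of $(E^n,W)$ is the sheaf generated by $\OO$, $W$ and the Dunkl operators. Near a general point of a mirror these are, up to regular terms, the derivatives in $x'$ and
$$\partial_t+t^{-1}\sum_{\gamma\neq1}C_\gamma\gamma,$$
where $\gamma$ runs through the stabiliser. For the mirror $x_1=x_2$ write $k$ for the single constant $C_\gamma$. For $x_1=\xi_b$ write $-c_{b,s}$ for the eigenvalue of $\sum C_\gamma\gamma$ on $t^{-s}$, where $0\leq s<m_b$. Thus the \emph{couplings} are the tuples $c=(k,c_{b,s})$ with $\sum_sc_{b,s}=0$.

We use the following results of \cite{EFMV}.
\begin{enumerate}
\item[(a)] There are commuting $W$--invariant differential operators $L_1^c,\ldots,L_n^c$ on $\Er$, where $L_j^c$ has symbol $\sum_ip_i^{mj}$, \cite[Theorem 3.1 and \S4.1]{EFMV}.
\item[(b)] They are global sections of the spherical Cherednik algebra acting on invariant functions, \cite[\S6]{EFMV}.
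\item[(c)] Give derivatives and couplings degree one, and call the resulting degree the \emph{total degree}. Then $L_j^c$ is polynomial in $c$, of total degree $mj$, and its part of top total degree is the classical Hamiltonian $H_j^c$. This is read off from the definitions in \cite[\S\S3.1--3.2]{EFMV}, which use one expression, homogeneous in the couplings and the quantum or classical Dunkl operators.
\end{enumerate}
Near a general point of a mirror, the spherical algebra is generated by invariant functions, the derivatives in $x'$, $\theta$, and the $d$--th power of the transversal Dunkl operator. On invariant functions this power acts as $t^{-d}\prod_e(\theta-e)$, where $e$ runs through
\begin{equation}\label{exponents}
-k,\ k+1\quad\text{along }x_1=x_2,\qquad\qquad s+c_{b,s}\ \ (0\leq s<m_b)\quad\text{along }x_1=\xi_b.
\end{equation}
So by (b) each $L_j^c$ has all the exponents \eqref{exponents}.

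\subsection{Rigidity}\label{rigid}
There is no chart indexed by $(b,s)=(0,0)$, so we must manage without the exponent $c_{0,0}$.

\begin{lem}
\begin{enumerate}
\item Suppose that no two of the exponents \eqref{exponents} along the same mirror differ by an integer. Let $D$ be a $W$--invariant holomorphic differential operator on $\Er$ of order less than $m$. If $D$ has all these exponents, except possibly $c_{0,0}$, then $D$ is a constant.
\item For any $c$, a $W$--invariant differential operator on $E^n$ with meromorphic coefficients which commutes with $L_1^c$ lies in $\C[L_1^c,\ldots,L_n^c]$. The same holds for the Poisson centraliser of $H_1^c$, among $W$--invariant functions meromorphic in $x$ and polynomial in $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Near a general point of a mirror write $D=\sum_jw^jD_j(\theta)$, where $D_j$ is a polynomial whose coefficients are differential operators in $x'$. If $D$ has exponent $e$, then applying it to $t^ew^hg(x')$ shows that $D_{-j}(e+dh)=0$ for $0\leq h<j$. So if $D$ has $l$ of the exponents \eqref{exponents}, then for $j>0$ the polynomial $D_{-j}$ is divisible by a scalar polynomial of degree $lj$. Writing $p_t$ for the symbol of $\partial_t$, we see that the symbol of $D$ involves $w^{-j}(tp_t)^i$ only when $i\geq lj$.

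If $l=d$, all these terms are holomorphic. Along $x_1=0$ we have $d=m$, $l=m-1$ and $i\leq m-1$, so the only singular term allowed is $t^{-1}p_t^{m-1}$. By Hartogs' theorem the coefficients of the symbol are therefore holomorphic on $E^n$, apart from at most simple poles along the divisors $x_j=0$. An elliptic function with at most one simple pole is constant. Hence the symbol lies in $\C[p]^W$, which has no non--constant element of degree less than $m$.

(2) Let $f(x,p)$ be the part of highest degree in $p$ of such an operator or function. Then $\sum_jp_j^{m-1}\partial f/\partial x_j=0$. The translations fixing the meromorphic function $f(\cdot,p)$ form an algebraic subgroup of $E^n$ whose Lie algebra contains $(p_1^{m-1},\ldots,p_n^{m-1})$. There are only countably many abelian subvarieties, so $f(\cdot,p)$ is constant for very general $p$, and hence for all $p$. Thus $f\in\C[p]^W$. Subtract a polynomial in the Hamiltonians and use induction on the degree.
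\end{proof}

\subsection{The Gaudin algebra}\label{gaudin}
Let $e_{ij}^{(a)}$ be the matrix units in the $a$--th factor of $\U$, and form the row determinant
$$\D=\rdet\Big(\delta_{ij}\partial_z-\sum_a\frac{e_{ji}^{(a)}}{z-z_a}\Big)=\partial_z^N+\sum_{d=1}^NS_d(z)\partial_z^{N-d}.$$
Talalaev's theorem says that the values of the $S_d(z)$ commute with one another, and they are $G$--invariant, \cite{T} and \cite{MTV1}. They generate the algebra $\mathcal G$. By construction $S_d(z)$ has degree at most $d$ in $\U$, and its symbol is the coefficient of $y^{N-d}$ in $\det(y-A(z))$. It has poles of order at most $d$ at the $z_a$, no other poles, and is $O(z^{-d})$ at infinity.

\subsection{Radial parts}\label{radial}
An element $\beta\in\g^{r+1}$ acts on local sections of $\LL_\mu$ over $\F^\circ$ by
\begin{equation}\label{action}
\beta(F\sigma^\mu)=\Big(\beta F+\frac{\beta\sigma^\mu}{\sigma^\mu}F\Big)\sigma^\mu.
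\end{equation}
The function $\beta\sigma^\mu/\sigma^\mu$ is linear in $\mu$, so this defines an action of $\U$ for every weight. Since $\sigma^\mu$ is invariant, any $D\in\U^G$ preserves the expressions $f\sigma^\mu$ with $f$ a local function on $B$. Define
$$D(f\sigma^\mu)=(\Rad_\mu(D)f)\,\sigma^\mu.$$
Then $\Rad_\mu$ is a homomorphism from $\U^G$ to the $W$--invariant holomorphic differential operators on $\Er$. If $D$ has degree at most $d$, then $\Rad_\mu(D)$ is polynomial in $\mu$, of total degree at most $d$ in $\mu$ and the derivatives. Its symbol of order $d$ is the symbol of $D$ evaluated at the tuple $(A_a)$ of \ref{higgs}.

\begin{prop}
For every weight $\mu$ and every $D\in\U^G$, the operator $\Rad_\mu(D)$ has the exponents $k$ and $-k-1$ along $x_1=x_2$. It has the exponent $q_{b,s}$ along $x_1=\xi_b$ whenever $(b,s)\neq(0,0)$.
\end{prop}

\begin{proof}
Each proposed exponent $e$ is an affine function of $\mu$, so $t^{-e}\Rad_\mu(D)t^e$ is polynomial in $\mu$. By interpolation, it is enough to prove each claim for a Zariski dense set of integral weights.

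For $q_{b,s}$, use the chart of type (ii). By Lemma \ref{numbers}(2), the invariant holomorphic sections of $\LL_\mu$ on the locus considered there are the $t^{q_{b,s}}g(w,x')\sigma^\mu$ with $g$ holomorphic. These are preserved by $D$.

For the remaining two, use the chart of type (iii), with $t=x_1-x_2$. Choose an $H$--stable complement $\mathfrak q$ to $\Lie(H)$ in $\g$. Extend a local section on $Y\times\PP^{n-1}$ along $\exp(\mathfrak q)$, apply $D$, and restrict. This defines a holomorphic differential operator $D'$ on $Y\times\PP^{n-1}$, which acts on $H$--invariant sections as $D$ acts on $G$--invariant ones.

Horizontal frames of the $\Po_{a,i}$ on the discs and their translates identify $\gr_{a,i}(T_X)$ with $(\C^n)^{m/m_a}$. An invariant section of $\LL_\mu$ thus becomes a function $F(X,v)$, homogeneous of degree $kn$ in $v\in\C^n$, such that
$$F(hXh^{-1},hv)=\det(h)^kF(X,v)\qquad(h\in H).$$
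The section $f\sigma^\mu$ corresponds to the function $F_f$ which equals $f(x)(v_1\cdots v_n)^k$ when $X$ is diagonal with entries $x_j$. Every global differential operator on the line bundle $\OO(kn)$ over $\PP^{n-1}$ is a polynomial in the $v_i\partial/\partial v_j$. So $D'$ is a finite sum of products of such polynomials with holomorphic differential operators on $Y$.

Suppose first that $k\geq0$. Let $X_0$ be the traceless part of the $2\times2$ block of $X$, and let $v'=(v_1,v_2)$. Then
$$F_f=(f/t^k)\det(X_0v',v')^k(v_3\cdots v_n)^k.$$
If $f/t^k$ is a holomorphic function of $(w,x')$, this is holomorphic on $Y\times\C^n$. The converse follows by taking the block to be a companion matrix, since these are parametrised by $(w,x')$ and have $X_0\neq0$. Hence $\Rad_\mu(D)$ has exponent $k$.

Now suppose that $k=-j-1$ with $j\geq0$. For $X$ near a diagonal matrix with $t\neq0$, define $\rho(F)(X)\in S^{jn}\C^n$ to be the functional
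$$R\longmapsto\oint_{|v_1|=\cdots=|v_n|=1}F(X,v)R(v)\,dv_1\cdots dv_n$$
on homogeneous polynomials $R$ of degree $jn$. Integration by parts gives $\rho(D'F)=D''\rho(F)$, where $D''$ is a matrix differential operator holomorphic on all of $Y$.

Regard $X_0$ as an element of $S^2\C^2\otimes\det^{-1}$, and put $\psi(X)=X_0^j(e_3\cdots e_n)^j$, where the $e_i$ are the standard basis of $\C^n$. Both $\rho(F_f)$ and $\psi$ are locally $H$--equivariant maps to $S^{jn}\C^n\otimes\det^{-j}$. On diagonal matrices they are non--zero constant multiples of $f\cdot(e_1\cdots e_n)^j$ and $t^j(e_1\cdots e_n)^j$. So, after rescaling $\rho$, we have $\rho(F_f)=(f/t^j)\psi$. For $g(w,x')$ holomorphic it follows, by analytic continuation, that
$$\big(t^{-j}\Rad_\mu(D)(t^jg)\big)\,\psi=D''(g\psi)$$
wherever $t\neq0$. The right hand side is holomorphic on $Y$, and $\psi$ does not vanish on companion matrices. Hence $\Rad_\mu(D)$ has exponent $j=-k-1$.
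\end{proof}

\subsection{}\label{twist}
Let $\wp_\Gamma$ be a $\Gamma$--invariant elliptic function whose only pole is at $0$ and has order $m$. Put
$$J=\prod_j\wp_\Gamma'(x_j)^{1/2}\prod_{i<j}\big(\wp_\Gamma(x_i)-\wp_\Gamma(x_j)\big),\qquad\RR_\mu(D)=J\circ\Rad_\mu(D)\circ J^{-1}.$$
The form $d\log J$ is $W$--invariant and holomorphic on $\Er$. Near a general point of a mirror, $J$ is a power of $t$ times an invariant unit. The power is $1$ along $x_1=x_2$, and $(m_b-1)/2$ along $x_1=\xi_b$ for $b\neq0$. Along $x_1=0$ it is
$$-\frac{m+1}2-m(n-1)=\frac{m-1}2-N.$$
We define $c(\mu)$ to have the same $k$ as $\mu$, and
\begin{equation}\label{couplings}
s+c_{b,s}=q_{b,s}+\frac{m_b-1}2+\delta_{b,0}\,N(m\delta_{s,0}-1),
\end{equation}
with $q_{b,s}$ as in \eqref{qdef}. By Lemma \ref{numbers}(1) this is an affine bijection from weights to couplings, with linear part $c^0=(k,q_{b,s})$. By Proposition \ref{radial}, every $\RR_\mu(D)$ has all the exponents \eqref{exponents}, except possibly $c_{0,0}$.

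\subsection{}\label{quantum}
We can now prove the first part of Theorem \ref{main}.

\begin{thm}
Let $\mu$ be any weight, $c=c(\mu)$, and $z\in\C\setminus\{z_0,\ldots,z_r\}$. Then
\begin{equation}\label{lowest}
\RR_\mu(S_m(z))+\phi(z)L_1^c\in\C.
\end{equation}
Moreover $\RR_\mu(\mathcal G)=\C[L_1^c,\ldots,L_n^c]$, and this algebra is freely generated by the $\RR_\mu(S_{mj}(z))$ for $1\leq j\leq n$.
\end{thm}

\begin{proof}
By Proposition \ref{higgs}, the symbol of $\RR_\mu(S_{mj}(z))$ is $(-\phi(z))^j$ times the $j$--th elementary symmetric function of $p_1^m,\ldots,p_n^m$. So the operator in \eqref{lowest} has order less than $m$. By \ref{CM} and \ref{twist} it has the exponents required in Lemma \ref{rigid}(1). Since $\mu\mapsto c(\mu)$ is bijective, the genericity hypothesis of that lemma holds for a dense set of weights, and for these the operator is constant. It depends polynomially on $\mu$, so \eqref{lowest} holds for all $\mu$.

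As $\mathcal G$ is commutative, every element of $\RR_\mu(\mathcal G)$ now commutes with $L_1^c$. By Lemma \ref{rigid}(2) it lies in $\C[L_1^c,\ldots,L_n^c]$. The associated graded ring of this algebra is $\C[p]^W$, which is freely generated by the $n$ symbols found above. This proves the remaining claims.
\end{proof}

\subsection{The classical limit}
Let $\mathcal M_\mu$ be the space of $G$--orbits of the following data: a point of $\F^\circ$, and matrices $A_a$ with $\sum A_a=0$, such that $A_a$ preserves the $a$--th flag and acts on its successive quotients by the scalars $\Lambda^{(a)}$. This is an open subset of the moduli space of parabolic Higgs bundles, the Higgs field being $A(z)dz$. The Hitchin Hamiltonians are the coefficients of $\det(y-A(z))$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Without the condition $\sum A_a=0$, the data form the $\mu$--twisted cotangent bundle of $\F^\circ$, and $\mathcal M_\mu$ is its symplectic reduction by $PG$. The flat frames identify this bundle with $T^*\F^\circ$, symplectically and compatibly with the moment maps for $PG$. Explicitly, $\sum_a\Tr(A_a\beta_a)$ is obtained from the operator \eqref{action} by replacing derivatives with momenta. Hence $\mathcal M_\mu\cong T^*B$.

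Under this identification, the coefficient $h_d(z)$ of $y^{N-d}$ in $\det(y-A(z))$ is the part of total degree $d$ of $\Rad_\mu(S_d(z))$. Conjugation by $J$ does not change this part, as $J$ is independent of $\mu$. The $h_d(z)$ Poisson commute because the $S_d(z)$ commute. Taking the part of total degree $m$ in \eqref{lowest}, and using \ref{CM}(c), gives
$$h_m(z)+\phi(z)H_1^{c^0}\in\C.$$
By Lemma \ref{rigid}(2) every $h_d(z)$ lies in $\C[H_1^{c^0},\ldots,H_n^{c^0}]$. The leading terms in $p$ are given by Proposition \ref{higgs}, so the $h_{mj}(z)$ generate this algebra.
\end{proof}

\section{Application: Quantum curves}

\subsection{Fuchsian operators}\label{opers}
The successive quotients of the $a$--th flag divide $\{1,\ldots,N\}$ into intervals, which we call \emph{blocks}. Their sizes are $N/m_a$ for $a\neq0$, and $n,\ldots,n,n-1,1$ for $a=0$. For a block $I$ with last element $j$ put $\varepsilon_I=\Lambda_j^{(a)}+N-j$. To the point $\infty$ we attach a single block of size $N$, with $\varepsilon_I=1-N$.

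Let $P=\partial_z^N+\sum_ds_d(z)\partial_z^{N-d}$, where the $s_d$ are rational functions with the poles and decay described for $S_d$ in \ref{gaudin}. Let $\zeta$ be $z-z_a$ or $1/z$, put $\vartheta=\zeta\partial_\zeta$, and expand $(z-z_a)^NP$ or $z^NP$ respectively as $\sum_{h\geq0}\zeta^hP_h(\vartheta)$. We define $\Op_\mu$ to be the set of $P$ such that, at each of $z_0,\ldots,z_r,\infty$ and for all $h$,
\begin{equation}\label{scheme}
\prod_I\ \prod_{0\leq i<|I|-h}(\vartheta-\varepsilon_I-i)\quad\text{divides}\quad P_h(\vartheta).
\end{equation}
These conditions are affine linear in $P$. They prescribe a generalised Riemann scheme in the sense of Oshima, \cite{O}. In particular the local exponents at $z_a$ are the numbers $\Lambda_j^{(a)}+N-j$.

\begin{lem}
The difference of two distinct elements of $\Op_\mu$ has leading term a non--zero multiple of $\phi(z)^j\partial_z^{N-mj}$, for some $1\leq j\leq n$.
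\end{lem}

\begin{proof}
Let the leading term be $s(z)\partial_z^{N-d}$. The polynomials $P_h$ of the difference have degree at most $N-d$. By \eqref{scheme} they vanish whenever $\sum_I\min(|I|,h)<d$. Therefore $s(z)dz^d$ is regular at infinity and has a pole of order at most $d-h_a$ at $z_a$, where
$$h_a=\lceil d/m_a\rceil\quad(a\neq0),\qquad h_0=\max(1,\lceil(d-1)/m\rceil).$$
By \eqref{two} it is a non--zero section of a line bundle of degree $\sum_a(d/m_a-h_a)$. If $d>1$ and $d\equiv1$ modulo $m$, this degree is $-1$. Otherwise $h_0=\lceil d/m\rceil$, and the degree is negative unless $m$ divides $d$. If $d=mj$ the degree is zero, and the sections are the multiples of $\phi^jdz^d$.
\end{proof}

\subsection{}\label{dense}
For integral $\mu$ put $M_\mu=H^0(\F,\LL_\mu)^G$. By the Borel--Weil theorem this is zero unless every $\Lambda^{(a)}$ is dominant. In the dominant case it is the space of invariants in the tensor product of the irreducible modules with highest weights $\Lambda^{(a)}$.

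\begin{lem}
Let $D_\mu\in\U^G$ depend polynomially on $\mu$. If $D_\mu$ kills $M_\mu$ for every integral weight, then $\RR_\mu(D_\mu)=0$ for every weight.
\end{lem}

\begin{proof}
Let $d$ bound the degrees of the $D_\mu$, and fix an integral $\mu$. The action of $PG$ on $\F$ is generically free. So there are algebraically independent invariant rational functions $y_1,\ldots,y_n$, by Rosenlicht's theorem, and $\LL_\mu$ has a non--zero invariant rational section $\sigma$, by descent. Choose an invariant effective divisor containing all their poles. A multiple of it is the divisor of a section $\tau$ of some $\LL_\delta$, and $\tau$ is invariant because $PG$ has no characters.

For large $K$, the sections $\sigma\tau^Ky^\alpha$ with $|\alpha|\leq d$ lie in $M_{\mu+K\delta}$. The $y_j$ are coordinates near a general point of $B$, so an operator of order at most $d$ which kills the corresponding functions is zero. Thus $\Rad_{\mu+K\delta}(D_{\mu+K\delta})=0$ for large $K$. This is polynomial in $K$, so it vanishes at $K=0$. The integral weights are Zariski dense.
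\end{proof}

\subsection{}\label{curves}
The following is the last part of Theorem \ref{main}.

\begin{thm}
For every weight $\mu$, the map $\chi\mapsto\chi(\RR_\mu(\D))$ is an isomorphism
$$\Spec\C[L_1^{c(\mu)},\ldots,L_n^{c(\mu)}]\longrightarrow\Op_\mu.$$
\end{thm}

\begin{proof}
Expand $\D$ as in \ref{opers}, so that the $P_h$ have coefficients in $\mathcal G$. Suppose first that $\mu$ is integral and $M_\mu\neq0$. By \cite[Theorem 1.1]{MTV1}, all solutions of $\D f=0$ with values in a tensor product of irreducible polynomial $\g$--modules are polynomials. Tensoring the $a$--th factor with the determinant conjugates $\D$ by $z-z_a$. Hence all solutions with values in $M_\mu$ are rational.

At each of $z_0,\ldots,z_r,\infty$ the polynomial $P_0$ is a Capelli determinant, for the $a$--th factor or for the diagonal action. It acts on $M_\mu$ as a scalar polynomial whose roots are the $N$ distinct integers $\varepsilon_I+i$, $0\leq i<|I|$. The order in $\zeta$ of a non--zero solution is one of these roots, and the solutions form a space of dimension $N\dim M_\mu$. So for every root $e$ and every $v\in M_\mu$ there is a solution $\zeta^e(v+O(\zeta))$. It follows that each element of $\zeta^{\varepsilon_I}M_\mu[[\zeta]]$ is congruent to a solution modulo $\zeta^{\varepsilon_I+|I|}$. Applying $\sum\zeta^hP_h(\vartheta)$ to $\zeta^{\varepsilon_I+i}v$, we get $P_h(\varepsilon_I+i)v=0$ whenever $i+h<|I|$. Thus \eqref{scheme} holds on $M_\mu$.

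The remainders in the divisions \eqref{scheme} have coefficients in $\mathcal G$ which depend polynomially on $\mu$. By Lemma \ref{dense} they are killed by $\RR_\mu$ for every weight. So our map takes values in $\Op_\mu$.

Fix $z_*\in\C\setminus\{z_0,\ldots,z_r\}$. By Lemma \ref{opers}, the affine map $\Op_\mu\to\C^n$ which sends $P$ to $(s_{mj}(z_*))_{1\leq j\leq n}$ is injective. Its composite with our map is an isomorphism, by Theorem \ref{quantum}. Hence both maps are isomorphisms.
\end{proof}

\subsection{Eigenfunctions}
Let $\mu$ be integral with every $\Lambda^{(a)}$ dominant. Let $\mathcal E_\mu$ be the space of functions $J\sigma/\sigma^\mu$, for $\sigma\in M_\mu$, on the universal cover of $\Er$. It is isomorphic to $M_\mu$. When $m>2$ there are three tensor factors, so its dimension is a Littlewood--Richardson coefficient.

\begin{cor}
The Hamiltonians $L_j^{c(\mu)}$ preserve $\mathcal E_\mu$. Their joint eigenfunctions in $\mathcal E_\mu$, up to scalars, correspond bijectively to the operators in $\Op_\mu$ all of whose solutions are rational. If $m>2$, the Hamiltonians are diagonalisable on $\mathcal E_\mu$ with simple joint spectrum.
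\end{cor}

\begin{proof}
By Theorem \ref{quantum}, the Hamiltonians act on $\mathcal E_\mu$ as $\mathcal G$ acts on $M_\mu$. We apply \cite[\S6]{MTV2}, after twisting by determinants as above. It says that the eigenlines of $\mathcal G$ in $M_\mu$ correspond bijectively, through $\D$, to the Fuchsian operators with the singular points and exponents of \ref{opers} and only rational solutions. It also says that $\mathcal G$ is diagonalisable with simple spectrum if the $z_a$ are real. The operators in question lie in $\Op_\mu$ by Theorem \ref{curves}. If $m>2$ there are only three points $z_a$, so we may choose the coordinate $z$ to make them real.
\end{proof}

\subsection{Question}
Calogero--Moser systems are defined in \cite{EFMV} for every irreducible complex reflection group which preserves a lattice. We have treated only the wreath products. For which other groups, and which couplings, are they radial parts of Gaudin models?

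\begin{remark}
By \cite{ELOR}, the quantum Hamiltonian reductions attached to our flag varieties are spherical symplectic reflection algebras for $S_n\wr K$, where $K\subset SL_2(\C)$ has type $D_4$, $E_6$, $E_7$ or $E_8$. We have not used this. Combined with Theorem \ref{quantum}, it shows that the elliptic Hamiltonians come from commutative subalgebras of those algebras.
\end{remark}

\end{document}
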